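# Group Codes Do Not Achieve the Capacity of Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Group network codes generalize linear codes by letting every message and every edge symbol be a coset in a finite group. Since finite groups generate the closure of the entropy region, these codes have been the natural algebraic candidate for achieving the capacity of all networks. We prove that they do not. We give a network with four sources whose capacity is 1, already with zero error, and on which group codes have rate at most 119/120. We then construct networks with $k$ sources and zero-error capacity 1 on which group codes have rate at most $k^{-1/700}$. Both bounds hold for all finite groups and all block lengths. They rest on a conditional form of Ingleton's inequality that is valid for groups and false for general random variables.

## 1 Introduction

A basic question of network coding is how much algebraic structure a code can have without losing rate. Linear codes are optimal for multicasting one source [12]. In 2005, Dougherty, Freiling and Zeger [8] showed that they are not optimal for general demands. Chan and Grant [5] ruled out codes over abelian groups. Blasiak, Kleinberg and Lubetzky [1] proved that the loss of linear codes can be polynomial in the size of the network.

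These results left open a much larger class. Chan and Yeung [6] had proved that every entropy vector is a limit of scaled entropy vectors of cosets in finite groups. Motivated by this theorem, Chan [4] proposed *group network codes*, in which all messages and edge symbols are cosets of one random group element. These codes contain the linear ones, and they are not subject to Ingleton's inequality [10], the standard obstruction to linear codes. This prompted a search for groups that violate the inequality [2, 7, 13], and a study of the operational properties of group codes [15, 16]. To our knowledge, it has remained open whether group codes achieve the capacity of every network with independent sources.

In this paper we answer the question negatively. Our results are the following.

1. If two coset variables $A,B$ are independent, then $I(C;D)\le I(C;D|A)+I(C;D|B)$ for all coset variables $C,D$ (Corollary 5). This fails for general random variables.
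2. There is a network with four sources and zero-error capacity 1 on which group codes have rate at most $119/120$ (Theorem 9).
3. On the same network, a gap remains for zero-error codes in which the source cosets may be dependent and each source chooses its own codebook among them (Theorem 10).
4. There are networks with $k$ sources, $O(k^{6/5})$ nodes and zero-error capacity 1 on which group codes have rate at most $k^{-1/700}$ (Theorem 13).

The closest earlier statements to (1) are of two kinds. Ingleton's inequality is known to hold when the product of the subgroups defining $C$ and $D$ is a subgroup [13, 7]; our hypothesis concerns the other pair. Zhang and Yeung [17] proved the conclusion of (1) for all distributions under the additional hypothesis $I(A;B|C)=0$, and our proof uses their auxiliary distribution. The network in (2) uses one-time pads to expose an internal variable to the sinks, as in [5]. The amplification in (4) composes codes as the lexicographic product of [1] does. It keeps different copies apart by a sparse incidence pattern, an idea used by Braverman, Garg and Schvartzman [3] to amplify the gap between coding and routing.

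It may seem that the Chan–Yeung theorem should make group codes optimal. However, its construction makes the sources independent only up to a lower-order term. This is harmless if one node may encode all messages jointly before they enter the network, and our results do not concern that model. We use the standard definition of [13], in which the sources are independent, and result (3) shows that separate encoding at the sources does not remove the gap. The gap is also unrelated to the choice of error criterion: the codes that reach capacity make no errors, while the bounds in (2) and (4) allow vanishing error.

## 2 Background and Notations

All random variables take finitely many values, and logarithms are in base 2. Juxtaposition denotes tuples, so $AB$ is the variable $(A,B)$. We write $\mathrm{KL}(\mu\|\nu)$ for relative entropy and $[3]$ for $\{1,2,3\}$.

Let $G$ be a finite group and let $g$ be a random element of $G$, uniform unless stated otherwise. A *coset variable* is a variable $A=gG_A$, where $G_A$ is a subgroup of $G$. The pair $(gG_A,gG_B)$ determines and is determined by $g(G_A\cap G_B)$. We therefore regard any tuple of coset variables as a coset variable.

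For four random variables, define
$$\Delta(A,B;C,D)= I(C;D)-I(C;D|A)-I(C;D|B).$$
Ingleton's inequality is the statement $\Delta(A,B;C,D)\le I(A;B)$. Expanding both sides into joint entropies verifies the standard identity
$$\Delta(A,B;C,D)=I(A;B)+I(A;B|CD)-I(A;B|C)-I(A;B|D)-I(C;D|AB). \tag{1}$$

## 3 Group Network Codes

### 3.1 Problem Definition

A *network* is a directed acyclic graph with a capacity $c_e>0$ on each edge $e$. Each *source* node $s$ has no incoming edges and holds one message. Each *sink* node demands one message.

In a *code of length $n$*, the messages are independent and uniform on finite sets $\mathcal M_s$. Each edge $e$ carries a symbol from an alphabet of size at most $2^{c_en}$. This symbol is a function of the symbols entering the tail of $e$, or of the message if the tail is a source. Each sink estimates its demand from its incoming symbols. The *rate* of the code is $\min_s\frac1n\log|\mathcal M_s|$.

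**Definition 1** ([4], in the formulation of [13]). A *group code* is a code given by a finite group $G$ and subgroups $G_t$, one for each source and each edge $t$. The alphabet of $t$ is $G/G_t$, and its symbol is $gG_t$ for one uniform $g\in G$. Explicitly, the subgroups satisfy the capacity constraints and the following two conditions.

- (R1) The variables $gG_s$, with $s$ ranging over the sources, are independent.
- (R2) For each edge $e$, the subgroup $G_e$ contains the intersection of the subgroups of the edges entering its tail. If the tail is a source $s$, then $G_e$ contains $G_s$.

The definition in [13] also asks for error-free decoding. We allow arbitrary decoders, which can only strengthen an upper bound. A linear code is a group code: take for $G$ the space of message tuples, and for $G_t$ the kernel of the map that computes the symbol of $t$.

**Definition 2.** The *capacity* $\mathsf C$ of a network is the supremum of all $R$ for which there are codes with $n\to\infty$, rate at least $R$, and error probability tending to 0. Requiring error probability 0 gives the *zero-error capacity* $\mathsf C_0$. Requiring the codes to be group codes gives the *group capacity* $\mathsf C_{\rm grp}$.

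The problem is whether $\mathsf C_{\rm grp}=\mathsf C$, or at least $\mathsf C_{\rm grp}\ge \mathsf C_0$, holds for every network.

### 3.2 Networks with Side Information

All our examples are specified by three kinds of data:

- a set of messages;
- a set of *links*, each with a capacity and a *scope*, which is a set of messages;
- a set of sinks, each with a demand and a *view*, which is a set of links and messages.

The messages in a view are the *side information* of the sink. Every message will be demanded by some sink.

We turn such data into a network as follows. Each source has one outgoing edge, of capacity 1, leading to a *hub* of its own. Each link is an edge of the given capacity between two new nodes. The tail of a link receives an edge of capacity 1 from the hub of every message in its scope. A sink receives an edge of capacity 1 from the hub of every message in its view. It also receives an edge from the head of every link in its view, with the capacity of that link.

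In any code, the symbol on a link is a function of the messages in its scope, and the input of a sink is a function of its view. Conversely, a choice of link functions that respects the scopes and capacities gives a code, provided each message has at most $2^n$ values.

**Fact 3.** Consider a code of length $n$ and rate $R$ on such a network. If a sink errs with probability at most $\varepsilon$, then
$$I(\text{demand};\text{view})\ge(1-\varepsilon)Rn-1.$$
If $\varepsilon=0$, then $I(\text{demand};\text{view})\ge Rn$. Moreover, $\mathsf C\le1$.

*Proof.* The first claim is Fano's inequality, and the second is immediate. A message enters the network through one edge of capacity 1, and it is independent of the other messages. Hence the input of a sink carries at most $n$ bits of information about it, and Fano's inequality gives $\mathsf C\le1$. ∎

## 4 A Conditional Ingleton Inequality for Groups

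If $A$ and $B$ are independent coset variables, then $G$ acts transitively on the pairs of their values. So the product distribution is the *only* $G$-invariant joint distribution of $A$ and $B$. We apply this observation to a distribution in which $B$ has been resampled. For use in Section 5.3, we allow $g$ to be non-uniform.

**Theorem 4.** Let $\nu$ be the uniform distribution on a finite group $G$, and let $\mu$ be any distribution on $G$. Let $A,B,C,D$ be coset variables of an element $g\sim\mu$. Suppose that every coset in the support of $A$ intersects every coset in the support of $B$. Then
$$\Delta(A,B;C,D)\le 2\,\mathrm{KL}(\mu\|\nu).$$

*Proof.* For $\pi\in\{\mu,\nu\}$, define a distribution on quadruples of cosets by
$$\tilde\pi(a,b,c,d)=\frac{\pi(a,c,d)\,\pi(b,c,d)}{\pi(c,d)},$$
with value 0 when $\pi(c,d)=0$. Here the factors on the right are the marginal distributions of the coset variables when $g\sim\pi$.

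The distributions $\mu$ and $\tilde\mu$ have the same marginals on $ACD$ and on $BCD$, and $\Delta$ depends only on these two marginals. Under $\tilde\mu$ we have $I(A;B|CD)=0$. Identity (1), applied to $\tilde\mu$, therefore gives
$$\Delta(A,B;C,D)\le I_{\tilde\mu}(A;B). \tag{2}$$

Let $O=\{(hG_A,hG_B): h\in G\}$ be the set of intersecting pairs of cosets. It is a single orbit of $G$. The distribution $\tilde\nu$ is invariant under left multiplication by $G$. Hence its marginal $\tilde\nu_{AB}$ is constant on $O$, and is at most $1/|O|$ there.

By hypothesis, $O$ contains the product of the supports of $A$ and $B$. So $\tilde\mu_{AB}$ is supported in $O$, and $\log|O|\ge H(A)+H(B)$. It follows that
$$\mathrm{KL}(\tilde\mu_{AB}\|\tilde\nu_{AB})\ge\log|O|-H_{\tilde\mu}(AB)\ge I_{\tilde\mu}(A;B). \tag{3}$$

Finally, by data processing and the definition of $\tilde\mu$ and $\tilde\nu$,
$$
\begin{aligned}
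\mathrm{KL}(\tilde\mu_{AB}\|\tilde\nu_{AB})&\le \mathrm{KL}(\tilde\mu\|\tilde\nu)\\
&=\mathrm{KL}(\mu_{ACD}\|\nu_{ACD})+\mathrm{KL}(\mu_{BCD}\|\nu_{BCD})-\mathrm{KL}(\mu_{CD}\|\nu_{CD})\\
&\le 2\,\mathrm{KL}(\mu\|\nu).
\end{aligned}
$$
Together with (2) and (3), this proves the theorem. ∎

**Corollary 5.** Let $A,B,C,D$ be coset variables of a uniform element of a finite group. If $A$ and $B$ are independent, then $\Delta(A,B;C,D)\le0$.

*Proof.* By independence, every pair of values of $A$ and $B$ occurs, so the two cosets intersect. Apply Theorem 4 with $\mu=\nu$. ∎

**Example 6.** The corollary fails for a well-known four-atom distribution (see [14]). Let $A,B$ be independent uniform bits, and let $C=A\vee B$ and $D=A\wedge B$. Once $A$ is fixed, one of $C,D$ is constant, so $I(C;D|A)=0$. Likewise $I(C;D|B)=0$. Hence
$$\Delta(A,B;C,D)=I(C;D)=\tfrac52-\tfrac32\log3>0.12.$$

## 5 A Network with Four Sources

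We now turn Example 6 into a communication problem.

### 5.1 The Network and Its Capacity

The network $\mathcal N$ has four messages $X,Y,S,T$. It has a set $E$ of nine links, and the scope of each link is the set of all four messages. The table gives the capacity $c_e$ of each link, and a weight $w_e$ used in the analysis.

| link $e$ | $U,\ V$ | $U_X,\ U_Y,\ V_X,\ V_Y$ | $U_*,\ V_*$ | $M$ |
|---|---|---|---|---|
| capacity $c_e$ | $1$ | $1/2$ | $6/5$ | $3/2$ |
| weight $w_e$ | $3$ | $1$ | $1$ | $1$ |

Note that
$$\sum_{e\in E}w_ec_e=\frac{119}{10}. \tag{4}$$

There are twelve sinks $(\sigma,i)$, where $\sigma\in\{X,Y,S,T\}$ is the demand and $i\in[3]$. The view of $(\sigma,i)$ consists of a set $K(\sigma,i)$ of links and a set $\alpha(\sigma,i)$ of messages. The entries below have the form $K\mid\alpha$.

| demand | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|
| $X$ | $U,U_*\mid S$ | $V,V_*\mid T$ | $U,V\mid S,T,Y$ |
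| $Y$ | $U,U_*\mid S,X$ | $V,V_*\mid T,X$ | $U,V\mid S,T,X$ |
| $S$ | $U,U_X\mid X$ | $U,U_Y\mid Y$ | $U,V,M\mid\emptyset$ |
| $T$ | $V,V_X\mid X$ | $V,V_Y\mid Y$ | $U,V,M\mid S$ |

The intended code sends $S\oplus(X\vee Y)$ on $U$ and $T\oplus(X\wedge Y)$ on $V$, with all operations taken bitwise. The other links supply what the sinks are missing. To meet the capacities on every input, we first shift $(X,Y)$ to a typical pair. The details are in Appendix A.

**Lemma 7.** There is a constant $\kappa$ with the following property. For every $\ell\ge1$ there are functions that map four messages in $\{0,1\}^\ell$ to nine binary strings, of length $\lfloor c_e\ell+\kappa\log(\ell+1)\rfloor$ for link $e$, such that for all values of the messages the view of every sink of $\mathcal N$ determines its demand.

### 5.2 The Upper Bound

The next lemma holds for arbitrary random variables. We state it for links whose outputs are corrupted by independent noise, because Section 6 needs this form. For $K\subseteq E$, we write $O_K=(O_e)_{e\in K}$.

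**Lemma 8.** Let $X,Y,S,T$ be independent, and let $W=XYST$. Let $O_e$, $e\in E$, be conditionally independent given $W$. Then
$$\sum_{\sigma,i}I\big(\sigma;O_{K(\sigma,i)}\,\big|\,\alpha(\sigma,i)\big)\le\sum_{e\in E}w_e\,I(W;O_e)+\Delta(X,Y;\,O_US,\,O_VT). \tag{5}$$

*Proof.* Put $\iota(e)=I(W;O_e)$. Let $\alpha$ be a subtuple of $W$, let $K\subseteq E$, and let $e\notin K$. Conditional independence gives
$$I(W;O_e|\alpha O_K)=H(O_e|\alpha O_K)-H(O_e|W)\le\iota(e).$$
Thus, by the chain rule,
$$I(W;O_KO_e|\alpha)\le I(W;O_K|\alpha)+\iota(e). \tag{6}$$

From now on we write $e$ for $O_e$. We bound the twelve terms on the left of (5) in four groups, using the chain rule and (6).

(a) For the four sinks that hear $U_*$ or $V_*$,
$$
\begin{aligned}
I(X;UU_*|S)+I(Y;UU_*|SX)&\le I(W;UU_*|S)\le I(W;U|S)+\iota(U_*),\\
I(X;VV_*|T)+I(Y;VV_*|TX)&\le I(W;VV_*|T)\le I(W;V|T)+\iota(V_*).
\end{aligned}
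$$

(b) For the two sinks that hear only $U$ and $V$,
$$I(X;UV|STY)+I(Y;UV|STX)=I(W;UV|STY)+I(W;UV|STX).$$

(c) Let $Z\in\{X,Y\}$. Then $I(S;UU_Z|Z)+I(W;U|SZ)\le I(W;UU_Z|Z)$, and the same holds with $T,V$ in place of $S,U$. Therefore
$$
\begin{aligned}
I(S;UU_Z|Z)&\le\iota(U)+\iota(U_Z)-I(W;U|SZ),\\
I(T;VV_Z|Z)&\le\iota(V)+\iota(V_Z)-I(W;V|TZ).
\end{aligned}
$$

(d) We have $I(ST;UVM)+I(W;UV|ST)\le I(W;UVM)$. Therefore
$$I(S;UVM)+I(T;UVM|S)\le\iota(U)+\iota(V)+\iota(M)-I(W;UV|ST).$$

For $Z\in\{\emptyset,X,Y\}$, define
$$\varphi(Z)=I(W;U|SZ)+I(W;V|TZ)-I(W;UV|STZ).$$
Adding (a)–(d) shows that the left side of (5) is at most
$$\sum_e w_e\,\iota(e)+\varphi(\emptyset)-\varphi(X)-\varphi(Y).$$

It remains to identify $\varphi$. Since $H(UV|W)=H(U|W)+H(V|W)$, we have
$$\varphi(Z)=H(U|SZ)+H(V|TZ)-H(UV|STZ).$$
Since $S$ and $T$ are independent given $Z$, this equals $I(US;VT|Z)$. Hence $\varphi(\emptyset)-\varphi(X)-\varphi(Y)=\Delta(X,Y;US,VT)$. ∎

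**Theorem 9.** The network $\mathcal N$ satisfies $\mathsf C_0=\mathsf C=1$ and $\mathsf C_{\rm grp}\le119/120$.

*Proof.* Lemma 7 gives zero-error codes with $\ell$-bit messages and length $n=\ell+O(\log\ell)$. With Fact 3, this gives $\mathsf C_0=\mathsf C=1$.

Now take a group code of length $n$, and let $O_e$ be the symbol on link $e$. These symbols are functions of $W$, so Lemma 8 applies. All variables are coset variables and $X,Y$ are independent, so the $\Delta$-term in (5) is at most 0 by Corollary 5. Also $I(W;O_e)\le c_en$.

Because the messages are independent, each term on the left of (5) equals $I(\text{demand};\text{view})$ for the corresponding sink. By (4), one of the twelve terms is at most $\frac{119}{120}n$. Fact 3 completes the proof. ∎

### 5.3 Dependent Source Cosets

One might try to avoid Theorem 9 by dropping (R1) and letting each source use only some of its cosets. A *restricted group code* consists of subgroups that satisfy (R2) and the capacity constraints $|G:G_e|\le2^{c_en}$, together with codebooks $\mathcal M_s\subseteq G/G_s$. We require that every tuple in $\prod_s\mathcal M_s$ has the form $(gG_s)_s$ for some $g\in G$. The messages are independent and uniform on the codebooks, and edge $e$ carries $gG_e$. This symbol is well defined by (R2).

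**Theorem 10.** Every zero-error restricted group code on $\mathcal N$ has rate at most $199/200$.

*Proof.* Let the code have length $n$ and rate $R$. For a message $\sigma$, let $\hat G_\sigma$ be the subgroup of the edge from its source to its hub. The code makes no errors, so distinct values of $\sigma$ put distinct symbols on this edge. We may therefore identify each message with that symbol.

Let $\hat G=\bigcap_\sigma\hat G_\sigma$. Then $|G:\hat G|\le2^{4n}$, and by (R2) the subgroup of every link contains $\hat G$. The message tuples correspond to at least $2^{4Rn}$ distinct cosets of $\hat G$. Let $\mu$ be the uniform distribution on the union of these cosets.

For $g\sim\mu$, the coset variables of the messages and links have the same joint distribution as in the code. Moreover,
$$\mathrm{KL}(\mu\|\nu)\le4(1-R)n.$$
Every pair of values of $X$ and $Y$ occurs, so Theorem 4 bounds the $\Delta$-term in (5) by $8(1-R)n$. Each term on the left of (5) is at least $Rn$. Hence
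$$12R\le\tfrac{119}{10}+8(1-R),$$
which gives $R\le199/200$. ∎

## 6 A Polynomial Gap

To amplify the gap, we treat the link symbols of many copies of $\mathcal N$ as the messages of further copies, and repeat this $r$ times. Seen from one copy, its symbols then arrive mixed with the messages of other copies. Lemma 8 tolerates such interference if it is independent across the nine links. We arrange this by grouping the copies along a different direction of a vector space for each link.

### 6.1 The Construction

Fix $r\ge1$, and let $\Lambda=\mathbb F_4^{4r}$ and $k=|\Lambda|=256^r$. We consider words over the alphabet $E$. The empty word is $\emptyset$, and every word counts as a prefix of itself. The following lemma is proved in Appendix B.

**Lemma 11.** There are vectors $d_p\in\Lambda$, one for each word $p$ with $|p|<r$, with the following property. For any two such words $u,v$, the vectors indexed by the words that are a prefix of $u$ or of $v$ are linearly independent.

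For $|p|\le r$, let $L_p$ be the span of the vectors $d_q$ over the proper prefixes $q$ of $p$. Its dimension is $|p|$. For $|p|<r$, let $L_p^+=L_p+\mathbb F_4d_p$, so that $L_p^+=L_{pe}$ for every $e\in E$. If $u\ne v$ have length $r$ and longest common prefix $p$, then Lemma 11 gives
$$L_u\cap L_v=L_p^+. \tag{7}$$

A *$p$-cell* is a coset of $L_p$, and a *$p$-block* is a coset of $L_p^+$. Thus the $p$-blocks are exactly the $pe$-cells, for every $e$. Each $p$-block $B$ is a union of four $p$-cells. For each $p$ and $B$, we name these cells $B_X,B_Y,B_S,B_T$ in an arbitrary order.

**Definition 12.** The network $\mathcal N_r$ has one message $m_x$ for each $x\in\Lambda$. For $\Gamma\subseteq\Lambda$, we write $m_\Gamma=(m_x)_{x\in\Gamma}$.

For each word $u=e_1\cdots e_r$ and each $u$-cell $\Gamma$, there is a link $(u,\Gamma)$. Its scope is $\{m_x:x\in\Gamma\}$, and its capacity is $c_u=c_{e_1}\cdots c_{e_r}$.

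For a word $p$, a $p$-cell $\Gamma$, and a sequence $\boldsymbol j\in[3]^{r-|p|}$, we define a set $\mathrm{view}(p,\Gamma,\boldsymbol j)$ of links and messages by downward induction on $|p|$.

- If $|p|=r$, the set consists of the single link $(p,\Gamma)$.
- If $|p|<r$, write $\boldsymbol j=(i,\boldsymbol j')$ and $\Gamma=B_\sigma$, where $B$ is the $p$-block containing $\Gamma$. Then
$$\mathrm{view}(p,\Gamma,\boldsymbol j)=\bigcup_{\tau\in\alpha(\sigma,i)}\{m_x:x\in B_\tau\}\ \cup\bigcup_{e\in K(\sigma,i)}\mathrm{view}(pe,B,\boldsymbol j'). \tag{8}$$

For each $x\in\Lambda$ and each $\boldsymbol j\in[3]^r$, there is a sink with demand $m_x$ and view $\mathrm{view}(\emptyset,\{x\},\boldsymbol j)$.

For example, $\mathcal N_1$ is a disjoint union of 64 copies of $\mathcal N$. In general, $\mathcal N_r$ has $k$ sources, $(9/4)^rk$ links and $3^rk$ sinks. So it has $O(k^{6/5})$ nodes.

### 6.2 The Two Capacities

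**Theorem 13.** The network $\mathcal N_r$ satisfies $\mathsf C_0=\mathsf C=1$ and
$$\mathsf C_{\rm grp}\le\left(\frac{119}{120}\right)^r\le k^{-1/700}.$$
More precisely, in every group code of length $n$, some sink has $I(\text{demand};\text{view})\le(119/120)^r\,n$.

*Proof.* **The zero-error code.** Let the messages be strings of $\ell$ bits. Put $\ell_\emptyset=\ell$ and $\ell_{pe}=\lfloor c_e\ell_p+\kappa\log(\ell_p+1)\rfloor$. For each $p$-cell $\Gamma$, we define a string $Z_{p,\Gamma}$ of $\ell_p$ bits that depends only on $m_\Gamma$.

Start with $Z_{\emptyset,\{x\}}=m_x$. For a $p$-block $B$, apply the functions of Lemma 7 to the four strings $Z_{p,B_\sigma}$, and call the nine outputs $Z_{pe,B}$, $e\in E$. The link $(u,\Gamma)$ carries $Z_{u,\Gamma}$.

We claim that $\mathrm{view}(p,\Gamma,\boldsymbol j)$ determines $Z_{p,\Gamma}$. This is clear when $|p|=r$. Otherwise, consider the two parts of (8). The first determines $Z_{p,B_\tau}$ for all $\tau\in\alpha(\sigma,i)$. By induction, the second determines $Z_{pe,B}$ for all $e\in K(\sigma,i)$. Lemma 7 then gives $Z_{p,B_\sigma}$, proving the claim. For $p=\emptyset$, the claim says that every sink recovers its demand.

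For fixed $r$ we have $\ell_u\le c_u\ell+O(\log\ell)$. Hence the code has length $n=\ell+O(\log\ell)$. With Fact 3, this gives $\mathsf C_0=\mathsf C=1$.

**Independence of the interference.** Consider any code, and identify a view with the tuple of its symbols. We claim that $\mathrm{view}(p,\Gamma,\boldsymbol j)$ is a function of the messages indexed by
$$\bigcup_u\,(\Gamma+L_u),$$
where $u$ ranges over the words of length $r$ with prefix $p$. For $|p|=r$ this holds by the definition of the scope. The inductive step follows from (8), since $B\subseteq B+L_u=\Gamma+L_u$ for every such $u$.

Now fix a word $p$ with $|p|<r$, a $p$-block $B$, and $\boldsymbol j'\in[3]^{r-|p|-1}$. Put
$$O_e=\mathrm{view}(pe,B,\boldsymbol j'),\qquad e\in E.$$
By the claim, $O_e$ is a function of the messages indexed by the union $\Lambda_e$ of the sets $B+L_u$, over the words $u$ of length $r$ with prefix $pe$. By (7), $\Lambda_e\cap\Lambda_{e'}=B$ whenever $e\ne e'$. The messages are independent, so the nine variables $O_e$ are conditionally independent given $m_B$.

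**The upper bound.** Suppose now that the code is a group code of length $n$. For each word $p$, define
$$J_p=\sum_{\Gamma}\ \sum_{\boldsymbol j\in[3]^{r-|p|}}I\big(m_\Gamma;\mathrm{view}(p,\Gamma,\boldsymbol j)\big),$$
where $\Gamma$ ranges over the $p$-cells.

Fix $p,B,\boldsymbol j'$ as above. Apply Lemma 8 to the variables $O_e$, with $m_{B_X},m_{B_Y},m_{B_S},m_{B_T}$ in the roles of $X,Y,S,T$. All these variables are tuples of coset variables, and $m_{B_X}$ and $m_{B_Y}$ are independent. So the $\Delta$-term is at most 0 by Corollary 5.

By (8) and the independence of the messages, the term $(\sigma,i)$ on the left of (5) equals $I\big(m_{B_\sigma};\mathrm{view}(p,B_\sigma,(i,\boldsymbol j'))\big)$. Thus
$$\sum_{\sigma,i}I\big(m_{B_\sigma};\mathrm{view}(p,B_\sigma,(i,\boldsymbol j'))\big)\le\sum_{e\in E}w_e\,I\big(m_B;\mathrm{view}(pe,B,\boldsymbol j')\big).$$
Summing over all $p$-blocks $B$ and all $\boldsymbol j'$ gives
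$$J_p\le\sum_{e\in E}w_e\,J_{pe}. \tag{9}$$

If $|u|=r$, then $J_u$ has $k/4^r$ terms, each at most $c_un$. Applying (9) repeatedly and using (4), we obtain
$$J_\emptyset\le\frac{kn}{4^r}\Big(\sum_{e\in E}w_ec_e\Big)^r=3^rk\left(\frac{119}{120}\right)^r n.$$
The sum $J_\emptyset$ has one term $I(\text{demand};\text{view})$ for each of the $3^rk$ sinks. So one of these terms is at most $(119/120)^rn$, and Fact 3 gives the bound on $\mathsf C_{\rm grp}$.

Finally, $k=2^{8r}$ and $\log(120/119)>0.012>8/700$. Hence $(119/120)^r\le k^{-1/700}$. ∎

## 7 Discussion

**Conditional versus unconditional inequalities.** By the Chan–Yeung theorem [6], a linear inequality holds for all coset variables if and only if it holds for all random variables. Corollary 5 and Example 6 show that this equivalence fails under a single independence hypothesis. They also show that Corollary 5 does not follow from any inequality $\Delta(A,B;C,D)\le\lambda\, I(A;B)$ valid for groups, since that inequality would hold in Example 6. Independence of the sources is therefore a real constraint on group codes, although it is invisible in the closed cone that groups generate.

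**The size of the gap.** With $k$ sources, the ratio $\mathsf C/\mathsf C_{\rm grp}$ is at most $k$. Indeed, one can multicast each message separately by a linear code [12] and share time among the messages. The worst ratio is thus $k^{\Theta(1)}$. We have not optimized the exponent $1/700$, and we do not know the best one.

**Other classes of networks.** Our argument needs the variables $C$ and $D$ of Corollary 5 to come from different links. It does not decide whether group codes are optimal for index coding, where all sinks hear one common link. We also leave open the case of multiple unicasts.

## A Proof of Lemma 7

We use the standard estimates for type classes [9, Chapter 11]. We also use a standard covering argument; see [11] for related ways of removing errors when one node knows all messages. Pad the messages with zeros to a length $t\le\ell+3$ that is divisible by 4.

**Shifting to a balanced pair.** Call $(x,y)\in\{0,1\}^t\times\{0,1\}^t$ *balanced* if each of the patterns $00,01,10,11$ occurs in exactly $t/4$ positions. The balanced pairs form the largest of at most $(t+1)^4$ type classes. So their density is at least $(t+1)^{-4}$.

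Choose $2t(t+1)^4$ pairs $(a_j,b_j)$ independently and uniformly at random. For fixed $(X,Y)$, the probability that no pair $(X\oplus a_j,Y\oplus b_j)$ is balanced is at most $\exp(-2t)<4^{-t}$. By the union bound, we can fix the pairs so that every $(X,Y)$ has a balanced shift.

Given $X$ and $Y$, let $j$ be the first index for which $(x,y)=(X\oplus a_j,Y\oplus b_j)$ is balanced. The index $j$ takes $O(\log t)$ bits. Put $C=x\vee y$ and $D=x\wedge y$.

**Encoding.** The links carry the following data.

| link | content | number of values |
|---|---|---|
| $U$ | $j$ and $S\oplus C$ | $2^{t+O(\log t)}$ |
| $V$ | $j$ and $T\oplus D$ | $2^{t+O(\log t)}$ |
| $U_X$ | the bits of $y$ where $x=0$ | $2^{t/2}$ |
| $U_Y$ | the bits of $x$ where $y=0$ | $2^{t/2}$ |
| $V_X$ | the bits of $y$ where $x=1$ | $2^{t/2}$ |
| $V_Y$ | the bits of $x$ where $y=1$ | $2^{t/2}$ |
| $U_*$ | the patterns of $(x,y)$ where $C=1$ | at most $3^{3t/4}$ |
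| $V_*$ | the patterns of $(x,y)$ where $D=0$ | at most $3^{3t/4}$ |
| $M$ | the pair $(C,D)$ | $\dfrac{t!}{(t/4)!\,(t/2)!\,(t/4)!}\le2^{3t/2}$ |

Since $3^{15}<2^{24}$, we have $3^{3t/4}\le2^{6t/5}$. Thus the content of link $e$ fits in $\lfloor c_e\ell+\kappa\log(\ell+1)\rfloor$ bits, for a suitable absolute constant $\kappa$.

**Decoding.** Every sink hears $U$ or $V$, and so it knows $j$. It can therefore convert between $X$ and $x$, and between $Y$ and $y$.

- From $U$ and $S$ a sink obtains $C$. Where $C=0$ we have $x=y=0$, and $U_*$ gives the remaining positions. So the sink obtains $X$ and $Y$. The same argument applies to $V,T,V_*$, since $x=y=1$ where $D=1$.
- From $U,V,S,T$ a sink obtains $C\oplus D=x\oplus y$. Either of $X,Y$ then gives the other.
- From $x$ and $U_X$, or from $y$ and $U_Y$, a sink obtains $C$, and then $S$ from $U$. From $x$ and $V_X$, or from $y$ and $V_Y$, it obtains $D$, and then $T$ from $V$.
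- From $M$ a sink obtains $C$ and $D$, and then $S$ and $T$ from $U$ and $V$.

These cases cover all twelve sinks. ∎

## B Proof of Lemma 11

We choose the vectors in order of nondecreasing word length. We maintain the stated property for all pairs of words treated so far. Let $d_\emptyset$ be any nonzero vector.

Let $p$ be the next word, and let $p^-$ be $p$ without its last letter. For each word $v$ already treated, let $Q_v$ be the span of the vectors $d_q$, where $q$ is a prefix of $p^-$ or of $v$. These vectors are linearly independent by the inductive hypothesis, and there are at most $2r$ of them.

There are fewer than $9^r$ words $v$. So the union of the subspaces $Q_v$ has fewer than $9^r\cdot4^{2r}=144^r$ elements, while $|\Lambda|=256^r$. Choose $d_p$ outside this union.

The property now holds for each pair $(p,v)$, because $d_p\notin Q_v$. The pair $(p,p)$ has the same set of prefixes as the pair $(p,p^-)$, so it is covered as well. ∎
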